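\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,dsfont}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older Estimates without Coupling]
{H\"older Estimates without Coupling for Semigroups of Non-Local Operators of Variable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo and Wang on the H\"older regularity of
Markov semigroups with jump kernel $n(x,z)|z|^{-d-\alpha(x)}$. No coupling operator or
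coupling process is constructed. We maximize a H\"older quotient and use the fact that
two consecutive increments of step $h$ add up to one increment of step $2h$. The proof
needs neither uniqueness for the martingale problem nor continuity of $n(x,z)$ in $z$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{sec1}

Jump processes whose index of stability depends on the position have been studied since
the work of Bass \cite{B}. They have no scaling property and are usually not symmetric,
so it is not obvious that their semigroups regularize, especially when the coefficients
are little more than continuous. Luo and Wang \cite{LW} proved a uniform H\"older estimate
for the semigroup of the operator
\begin{equation}\label{ope}
Lf(x)=\int_{\R^d\setminus\{0\}}\big(f(x+z)-f(x)-\<\nabla f(x),z\>\I_{\{|z|\le1\}}\big)\,k_x(z)\,dz,
\end{equation}
where
$$k_x(z):=\frac{n(x,z)}{|z|^{d+\alpha(x)}}$$
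and $\alpha$, $n$ are Borel functions. The purpose of this note is to give a simpler proof
of their theorem. We begin with their hypotheses.

\medskip
\noindent\textbf{Assumption (H)}
\begin{itemize}
\item[(H1)] The martingale problem for $L$ is well posed, and its solution
$((\Pp^x)_{x\in\R^d},(X_t)_{t\ge0})$ is a non-explosive strong Markov process.
\item[(H2)] For some constants $\alpha_0,\alpha_2$ we have
$0<\alpha_0\le\alpha(x)\le\alpha_2<2$ on $\R^d$, and
\begin{equation}\label{h2}
\lim_{|x-y|\to0}|\alpha(x)-\alpha(y)|\log\frac1{|x-y|}=0.
\end{equation}
\item[(H3)] For some constants $c_1,c_2$ we have $0<c_1\le n(x,z)\le c_2$ on $\R^{2d}$, and
\begin{gather}
\lim_{r\to0}\ \sup_{|z|\le1,\,|x-y|\le r}|n(x,z)-n(y,z)|=0,\label{h3}\\
\lim_{r\to0}\ \sup_{x\in\R^d,\,|z_1-z_2|\le r}|n(x,z_1)-n(x,z_2)|=0.\label{h3z}
\end{gather}
\item[(H4)] The kernels satisfy
$$\lim_{r\to0}\sup_{|x-y|\le r}|x-y|^{\alpha(x)\wedge\alpha(y)-2}
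\int_{\{\frac{|x-y|}2<|z|\le1\}}\<x-y,z\>\big(k_y(z)-k_x(z)\big)\,dz=0.$$
\end{itemize}

\begin{remark}
(1) Solutions of the martingale problem have c\`adl\`ag paths, as usual. We only use test
functions from $C_c^\infty(\R^d)$.

(2) Condition (H4) controls the drift created by the asymmetry of the kernel. It holds
trivially if $n(x,z)$ is even in $z$. Other sufficient conditions and examples can be found
in \cite[Section 1]{LW}.
\end{remark}

Let $P_tf(x):=\Ee^xf(X_t)$ for $f$ in the space $B_b(\R^d)$ of bounded Borel functions. The
first assertion below is the main theorem of \cite{LW}. The second is a by-product of our proof.

\begin{theorem}\label{main}
Suppose that {\bf(H)} holds, and let $\beta\in(0,\alpha_0\wedge1)$. Then there is a constant
$C>0$, depending only on $d$, $\beta$ and the functions $\alpha$ and $n$, such that
\begin{equation}\label{holder}
\sup_{x\ne y}\frac{|P_tf(x)-P_tf(y)|}{|x-y|^\beta}\le
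\frac{C\|f\|_\infty}{(t\wedge1)^{\beta/\alpha_0}},\qquad f\in B_b(\R^d),\ t>0.
\end{equation}
Moreover, \eqref{h3z} and the uniqueness in {\rm(H1)} can be dropped: \eqref{holder} then
holds for every non-explosive strong Markov process that solves the martingale problem from
each starting point.
\end{theorem}

The proof in \cite{LW} is by coupling. One defines an operator on $\R^{2d}$ which reflects
small jumps, checks its marginals, obtains a process for it from Stroock's existence theorem,
and glues the two components together once they meet. One then estimates the operator on
truncations of $|x-y|^\beta$ and deduces a tail bound for the coupling time. Liang and Wang
\cite{LiW} later replaced reflection by the refined basic coupling of \cite{LW2}. This
shortens the estimate of the operator, but the other steps remain. Their kernels are
comparable to one fixed L\'evy measure, which excludes a non-constant $\alpha(x)$. In other
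directions, Bass and Kassmann \cite{BK} proved H\"older continuity of harmonic functions,
and heat kernels of variable order were constructed in \cite{CCW,KKS} under H\"older
conditions on the coefficients.

Our argument runs as follows. Put $\gamma=\beta/\alpha_0$, and suppose for the moment that
$t^\gamma(P_tf(x)-P_tf(y))/|x-y|^\beta$ has a maximum at $(t,x,y)$. Write $v=P_tf$, $h=x-y$
and $m=v(x)-v(y)$. By maximality, $D(z):=m-(v(x+z)-v(y+z))$ is nonnegative. Also, no
increment of $v$ of step $2h$ exceeds $2^\beta m$, and so
$$D(z)+D(z-h)\ge(2-2^\beta)\,m .$$
Thus the jumps of size about $|h|$ reduce $m$ at a relative rate at least of order
$|h|^{-\alpha_0}$, while the weight $t^\gamma$ grows at the relative rate $\gamma/t$. This
forces $|h|^{\alpha_0}\gtrsim t$, and at such distances \eqref{holder} is trivial. The error
due to $k_x\ne k_y$ is removed by (H4) and one application of dominated convergence.

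In this way the displayed inequality replaces the coupling operator, and one differentiation
in $t$ replaces the analysis of the coupling time. Only the given process $X$ appears. Besides
standard measure theory, we use only optional stopping, the supermartingale maximal inequality
and the first properties of the generator of a strongly continuous semigroup.

Several ingredients come from earlier work. Proving H\"older bounds at a maximum in doubled
variables is the method of Ishii and Lions \cite{IL}. It was adapted to viscosity solutions
of non-local equations in \cite{BCI,BCCI}, and Porretta \cite{P} built the reflection of
jumps into it. H\"older quotients, also with the regularized denominator used below, are
maximized in the work on the SQG equation \cite{CTV,CZV} that grew out of \cite{CV}. The
factor $2-2^\beta$ is the analytic counterpart of the term $f(2r)-2f(r)$ in
\cite[Section 3.1]{LiW}, which is the closest precedent for our key estimate. The splitting
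of $k_x$ and $k_y$ into $k_x\wedge k_y$ and remainders is used in \cite{LW,LiW}. Finally,
Lemma \ref{touch} is a version for Borel functions of the observation of Caffarelli and
Silvestre \cite{CS} that a non-local operator can be evaluated classically at a touching
point; its first step is the L\'evy system formula, cf.\ \cite{BL}. Our contribution is to
combine these ideas into a direct proof of Theorem \ref{main}. No result of these papers is
used in the proof.

Section \ref{sec2} contains a maximum principle for the generator of $(P_t)$. In Section
\ref{sec3} we prove the key estimate and deduce the theorem.

\section{Generator and Maximum Principle}\label{sec2}

From now on $\beta\in(0,\alpha_0\wedge1)$ is fixed, $\|\cdot\|$ is the supremum norm, and
$B(x,r)$ is the closed ball. Set
$$\bar k(z):=c_2\big(|z|^{-d-\alpha_0}\vee|z|^{-d-\alpha_2}\big),\quad
\omega(z):=|z|^2\wedge|z|^\beta,\quad \Lambda:=2\int_{\{|z|>1\}}\bar k(z)\,dz.$$
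Then $k_x\le\bar k$ for all $x$, and $\omega\bar k$ is integrable because $\beta<\alpha_0$
and $\alpha_2<2$. In particular, $L\varphi$ is bounded for $\varphi\in C_c^\infty(\R^d)$.

We first recall the usual estimate for the stopping time
$\tau_R:=\inf\{t\ge0:\sup_{\sigma\le t}|X_\sigma-X_0|\ge R\}$. Take a smooth
$\chi:\R^d\to[0,1]$ supported in $B(0,1)$ with $\chi(0)=1$, and let
$\chi_{x,R}:=\chi((\cdot-x)/R)$. Then $\kappa(R):=\sup_x\|L\chi_{x,R}\|$ is at most a constant
times
$$R^{-2}\int_{\{|z|\le1\}}|z|^2\,\bar k(z)\,dz+\int_{\{|z|>1\}}\Big(1\wedge\frac{|z|}R\Big)\bar k(z)\,dz,$$
so it is finite and tends to $0$ as $R\to\infty$. Under $\Pp^x$, the process
$1-\chi_{x,R}(X_t)+\kappa(R)(s-t)$, $t\in[0,s]$, is a nonnegative supermartingale. The
maximal inequality gives
\begin{equation}\label{exit}
\Pp^x(\tau_R\le s)\le\kappa(R)\,s,\qquad x\in\R^d,\ s>0.
\end{equation}

We do not yet know that $P_t$ preserves continuity. We therefore work in the Banach space
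$$\mathscr B:=\Big\{f\in B_b(\R^d):\ \lim_{|x|\to\infty}f(x)=0,\ \lim_{t\to0}\|P_tf-f\|=0\Big\}.$$
It contains $C_c^\infty(\R^d)$, since $\|P_t\varphi-\varphi\|\le t\|L\varphi\|$. It is
invariant under $P_t$, since $P_t$ is a contraction and, by \eqref{exit},
$|P_tf(x)|\le\sup_{B(x,R)}|f|+t\kappa(R)\|f\|$. Hence $(P_t)$ is a strongly continuous
contraction semigroup on $\mathscr B$. Let $A$ be its generator, with domain $\mathscr D$.
As for any such semigroup \cite[Section 1.1]{EK}, $\mathscr D$ is dense in $\mathscr B$ and
invariant under $P_t$, and for $v\in\mathscr D$ the map $t\mapsto P_tv$ is differentiable in
norm, with derivative $AP_tv=P_tAv$. In particular, $\|P_tv-v\|\le t\|Av\|$.

The next lemma compares $A$ with $L$ where $v$ is touched from above by a paraboloid. It is
stated for sequences because $v$ is only known to be Borel. For continuous $v$ one may think
of $x_j=x$ and $a=v(x)$.

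\begin{lemma}\label{touch}
Let $v\in\mathscr D$, $x_j\to x$ and $v(x_j)\to a$. Suppose that, for some $p\in\R^d$ and $M>0$,
$$v(x+z)\le a+\<p,z\>+M|z|^2,\qquad z\in\R^d.$$
Then
\begin{equation}\label{touch1}
\limsup_{j\to\infty}Av(x_j)\le\int_{\{|z|\le1\}}\big(v(x+z)-a-\<p,z\>\big)k_x(z)\,dz+\Lambda\|v\|,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
For $\delta\in(0,1/2)$ define
$$w(x+z):=\begin{cases}a+\<p,z\>+M|z|^2,&|z|<\delta;\\ v(x+z),&|z|\ge\delta.\end{cases}$$
Then $w\ge v$, $w(x_j)-v(x_j)\to0$, and $Lw$ is well defined and bounded on $B(x,\delta/4)$.
Let $0<\eta<\delta/8$, $s>0$ and $\tau:=\tau_\eta\wedge s$. We consider only those $j$ with
$|x_j-x|\le\eta$, so that under $\Pp^{x_j}$ the process stays in $B(x,2\eta)$ before $\tau$.

(1) We claim that
\begin{equation}\label{dynkin}
\Ee^{x_j}w(X_\tau)=w(x_j)+\Ee^{x_j}\int_0^\tau Lw(X_\sigma)\,d\sigma .
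\end{equation}
By optional stopping, this identity holds for functions in $C_c^\infty(\R^d)$. Now $w$
differs from such a function by a bounded Borel function $g$ that vanishes outside the open
set $O:=\R^d\setminus B(x,\delta/2)$. For $g$, the two sides of the identity are its
integrals against the finite measures
$$\Pp^{x_j}(X_\tau\in dy)\quad\text{and}\quad
\Big(\Ee^{x_j}\int_0^\tau k_{X_\sigma}(y-X_\sigma)\,d\sigma\Big)dy$$
on $O$. These measures agree on $C_c^\infty(O)$, so they are equal. This proves \eqref{dynkin}.

(2) By \eqref{exit}, $\Ee^{x_j}(s-\tau)\le\kappa(\eta)s^2$. We apply the strong Markov
property, then the bound $P_{s-\tau}v\le w+(s-\tau)\|Av\|$, and then \eqref{dynkin}, to get
\begin{align*}
P_sv(x_j)=\Ee^{x_j}\big[(P_{s-\tau}v)(X_\tau)\big]
&\le\Ee^{x_j}w(X_\tau)+O(s^2)\\
&\le w(x_j)+s\sup_{B(x,2\eta)}Lw+O(s^2).
\end{align*}
The left side equals $v(x_j)+sAv(x_j)+o(s)$, and all error terms are uniform in $j$. Letting
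$j\to\infty$, $s\to0$ and $\eta\to0$, in this order, we find
$$\limsup_{j\to\infty}Av(x_j)\le\lim_{\eta\to0}\sup_{B(x,2\eta)}Lw .$$

(3) Let $x'\to x$ in the integral \eqref{ope} defining $Lw(x')$. On $\{|z|>1\}$ we have
$w(x'+z)=v(x'+z)$, and $|w(x')|\to|a|\le\|v\|$. So the upper limit of this part is at most
$\Lambda\|v\|$. On $\{|z|\le1\}$ the integrand is dominated by a constant times
$|z|^2\bar k(z)$. It converges in measure there, because $k_{x'}(z)\to k_x(z)$ and translation
is continuous in $L^1_{\rm loc}$. Therefore
$$\limsup_{j\to\infty}Av(x_j)\le\int_{\{|z|\le1\}}\big(w(x+z)-a-\<p,z\>\big)k_x(z)\,dz+\Lambda\|v\|.$$
This integrand is at most $M|z|^2k_x(z)$, and it decreases to the one in \eqref{touch1} as
$\delta\downarrow0$. Monotone convergence gives \eqref{touch1}. Since $Av$ is bounded, the
integral in \eqref{touch1} is not $-\infty$, and so it converges absolutely.
\end{proof}

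\section{Proofs}\label{sec3}

Throughout this section, for $x,y\in\R^d$ we write
$$h:=x-y,\qquad r:=|h|,\qquad \alpha_*:=\alpha(x)\wedge\alpha(y).$$

\subsection{The key estimate}
We first express the continuity assumptions on the scale $r$.

\begin{lemma}\label{freeze}
There is a function $\theta\ge0$ with $\lim_{r\to0}\theta(r)=0$ such that, for $0<r\le1$,
\begin{align}
\int_{\{|z|\le1\}}\omega(z/r)\,|k_x(z)-k_y(z)|\,dz&\le\theta(r)\,r^{-\alpha_*},\label{err1}\\
\int_{\{r/2<|z|\le1\}}\<h,z\>\big(k_y(z)-k_x(z)\big)\,dz&\le\theta(r)\,r^{2-\alpha_*}.\label{err2}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{err2} is immediate from (H4). After the substitution $z=r\zeta$, the left
side of \eqref{err1}, multiplied by $r^{\alpha_*}$, becomes
$$\int_{\{|\zeta|\le1/r\}}\omega(\zeta)\bigg|
r^{\alpha_*-\alpha(x)}\frac{n(x,r\zeta)}{|\zeta|^{d+\alpha(x)}}
-r^{\alpha_*-\alpha(y)}\frac{n(y,r\zeta)}{|\zeta|^{d+\alpha(y)}}\bigg|\,d\zeta .$$
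Take any sequence of pairs $(x,y)$ with $r\to0$. By \eqref{h2}, both powers of $r$ tend to $1$
and $\alpha(x)-\alpha(y)\to0$. Together with \eqref{h3}, this shows that the integrand tends
to $0$ for every $\zeta\ne0$. It is eventually bounded by $4\omega\bar k$, so the integral
tends to $0$.
\end{proof}

For $\varepsilon>0$ let $\Phi(\xi):=(\varepsilon^2+|\xi|^2)^{\beta/2}$. For $\xi,z\in\R^d$ we have
\begin{equation}\label{phi}
\begin{gathered}
\Phi(\xi)\ge|\xi|^\beta,\qquad \Phi(2\xi)\le2^\beta\Phi(\xi),\\
\Phi(\xi+z)-\Phi(\xi)\le|z|^\beta,\qquad \nabla^2\Phi(\xi)\le(\varepsilon\vee|\xi|)^{\beta-2}\,\mathrm{Id}.
\end{gathered}
\end{equation}
If $r>0$, then Taylor's formula for $|z|\le r/2$ and the third inequality for $|z|>r/2$ give
\begin{equation}\label{taylor}
\Phi(h+z)-\Phi(h)-\<\nabla\Phi(h),z\>\I_{\{|z|\le r/2\}}\le4r^\beta\omega(z/r).
\end{equation}

\begin{proposition}\label{key}
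There are constants $c_0,r_0>0$, independent of $\varepsilon$, with the following property.
Let $v\in\mathscr D$ and $N>0$ satisfy
\begin{equation}\label{mod}
v(x')-v(y')\le N\Phi(x'-y'),\qquad x',y'\in\R^d.
\end{equation}
Suppose that $x_j\to x$, $y_j\to y$, $v(x_j)\to a$ and $v(y_j)\to b$, where
$m:=a-b=N\Phi(h)$. Then $r>0$, and if $r\le r_0$, then
\begin{equation}\label{key1}
\ell:=\limsup_{j\to\infty}\big(Av(x_j)-Av(y_j)\big)\le-c_0\,m\,r^{-\alpha_0}+2\Lambda\|v\|.
\end{equation}
\end{proposition}

\begin{proof}
Dividing $v$ by $N$, we may assume that $N=1$, so that $m=\Phi(h)\ge r^\beta$.

(1) Let $p:=\nabla\Phi(h)$. Taking $y'=y_j$, respectively $x'=x_j$, in \eqref{mod} and passing
to the limit, we obtain
\begin{equation}\label{sides}
\begin{split}
v(x+z)-a&\le\Phi(h+z)-\Phi(h),\\
b-v(y+z)&\le\Phi(h-z)-\Phi(h).
\end{split}
\end{equation}
As $\nabla^2\Phi$ is bounded above, Lemma \ref{touch} applies to $v$ at $x$ with the vector
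$p$, and to $-v$ at $y$ with the vector $-p$. If $x=y$, the two absolutely convergent
integrals would add up to $-m\int_{\{|z|\le1\}}k_x(z)\,dz=-\infty$. Hence $r>0$.

Assume from now on that $r\le1/2$, and set
\begin{align*}
U(z)&:=v(x+z)-a-\<p,z\>\I_{\{|z|\le r/2\}},\\
V(z)&:=v(y+z)-b-\<p,z\>\I_{\{|z|\le r/2\}}.
\end{align*}
The sum of the two inequalities given by Lemma \ref{touch} yields
$$\ell\le\int_{\{|z|\le1\}}(Uk_x-Vk_y)\,dz+\int_{\{r/2<|z|\le1\}}\<p,z\>(k_y-k_x)\,dz+2\Lambda\|v\|.$$
By \eqref{mod},
$$D(z):=V(z)-U(z)=m-\big(v(x+z)-v(y+z)\big)\ge0.$$
By \eqref{sides} and \eqref{taylor}, both $U(z)$ and $-V(z)$ are at most $4r^\beta\omega(z/r)$.
Thus
\begin{align*}
Uk_x-Vk_y&=-D\,(k_x\wedge k_y)+U(k_x-k_y)^+-V(k_y-k_x)^+\\
&\le-D\,(k_x\wedge k_y)+4r^\beta\omega(z/r)\,|k_x-k_y|.
\end{align*}
Moreover, $p=\lambda h$ with $0<\lambda\le r^{\beta-2}$. Lemma \ref{freeze} and $r^\beta\le m$
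now give
\begin{equation}\label{split}
\ell\le-\int_{\{|z|\le1\}}D\,(k_x\wedge k_y)\,dz+5\theta(r)\,m\,r^{-\alpha_*}+2\Lambda\|v\|.
\end{equation}

(2) Since $x-h=y$, the terms $v(y+z)$ cancel in the sum
$$D(z)+D(z-h)=2m-\big(v(x+z)-v(x+z-2h)\big)\ge2m-\Phi(2h)\ge(2-2^\beta)m,$$
where we have used \eqref{mod} and \eqref{phi}. Integrating over $z\in B(0,r)$ and recalling
that $D\ge0$, we get
$$2\int_{B(0,2r)}D\,dz\ge(2-2^\beta)\,m\,|B(0,1)|\,r^d .$$
On $B(0,2r)\subset B(0,1)$ we have $k_x\wedge k_y\ge c_1(2r)^{-d-\alpha_*}$. Therefore
$$\int_{\{|z|\le1\}}D\,(k_x\wedge k_y)\,dz\ge2c_0\,m\,r^{-\alpha_*},\qquad
c_0:=2^{-d-4}(2-2^\beta)\,c_1|B(0,1)|.$$
Choose $r_0\in(0,1/2]$ such that $5\theta\le c_0$ on $(0,r_0]$. Then \eqref{key1} follows from
\eqref{split} and $r^{-\alpha_*}\ge r^{-\alpha_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\gamma:=\beta/\alpha_0\in(0,1)$. Fix $\varepsilon>0$ and $f\in\mathscr D$ with
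$\|f\|\le1$, and define
$$N(t):=\sup_{x,y\in\R^d}\frac{P_tf(x)-P_tf(y)}{\Phi(x-y)},\qquad
K:=\max_{0\le t\le1}t^\gamma N(t).$$
The maximum exists, because $\Phi\ge\varepsilon^\beta$ makes $N$ finite and continuous. We
shall bound $K$ independently of $f$ and $\varepsilon$.

We may assume that $K>0$. Let the maximum be attained at $t\in(0,1]$, and put
$v:=P_tf\in\mathscr D$. Since $v$ vanishes at infinity and $\Phi$ tends to infinity, the
quotient defining $N(t)$ tends to $0$ as $|x|+|y|\to\infty$. So a maximizing sequence
$(x_j,y_j)$ is bounded. After passing to a subsequence, the hypotheses of Proposition
\ref{key} hold with $N=N(t)$, and $Av(x_j)-Av(y_j)\to\ell$. Note that $0<m\le2$.

For $0<s<t$, the maximality of $t$ gives
$$P_{t-s}f(x_j)-P_{t-s}f(y_j)\le(1-s/t)^{-\gamma}N(t)\,\Phi(x_j-y_j).$$
Since $P_{t-s}f=v-sAv+o(s)$ in norm, letting $j\to\infty$ yields
$m-s\ell\le(1-s/t)^{-\gamma}m+o(s)$. Hence
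$$\ell\ge-\gamma m/t .$$
If $r\le r_0$, we combine this with \eqref{key1} and obtain
$c_0\,m\,t\,r^{-\alpha_0}\le\gamma m+2\Lambda t\le2+2\Lambda$. If $r>r_0$, then trivially
$m\,t\,r^{-\alpha_0}\le2r_0^{-\alpha_0}$. In both cases
$$m\,t\,r^{-\alpha_0}\le C_0:=\frac{2+2\Lambda}{c_0}\vee\frac2{r_0^{\alpha_0}},$$
and consequently
$$K=\frac{t^\gamma m}{\Phi(h)}\le\frac{t^\gamma m}{r^\beta}
=m^{1-\gamma}\big(m\,t\,r^{-\alpha_0}\big)^\gamma\le2C_0^\gamma=:C.$$

Letting $\varepsilon\to0$, we conclude that for all $x,y\in\R^d$, $t\in(0,1]$ and
$f\in\mathscr D$,
$$|P_tf(x)-P_tf(y)|\le C\,t^{-\gamma}\|f\|\,|x-y|^\beta .$$
By density this holds on $\mathscr B$, and in particular on $C_c^\infty(\R^d)$. The total
variation norm of a finite signed Borel measure on $\R^d$ is its norm as a functional on
$(C_c^\infty(\R^d),\|\cdot\|)$. Applying this to $\Pp^x(X_t\in\cdot)-\Pp^y(X_t\in\cdot)$
extends the inequality to all $f\in B_b(\R^d)$. For $t>1$, write $P_tf=P_1(P_{t-1}f)$. This
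proves \eqref{holder}. Neither \eqref{h3z} nor uniqueness has been used, so the second
assertion is proved as well.\qed

\end{document}
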